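\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,array}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\let\ge=\geqslant \let\le=\leqslant
\def\e{\varepsilon} \def\s{\sigma} \def\S{\Sigma} \def\Re{\mathbb{R}} \def\E{\mathcal E}
\DeclareMathOperator{\pr}{pr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\begin{abstract}
Let $C_1,\ldots,C_k$ be the components of Nash equilibria of a finite game $G$ with at least two players, and let $c_1,\ldots,c_k$ be their indices. Choose finitely many equilibria $\s^{ij}\in C_i$ and integers $r_{ij}$ with $\sum_j r_{ij}=c_i$; with two players, require $|r_{ij}|\le 1$, as is necessary. We prove that a single game, obtained by copying the pure strategies of $G$, has arbitrarily small payoff perturbations whose only equilibria are profiles $\bar\s^{ij}$ equivalent to the $\s^{ij}$, with indices $r_{ij}$. The number of copies depends only on the size of $G$ and on the number and size of the $r_{ij}$. It follows that in every finite game the hyperstable sets of Kohlberg and Mertens are exactly the components with nonzero index. This proves a conjecture of Hauk and Hurkens, previously known for generic extensive-form games. We also determine which sets, finite or not, can be made the set of equilibria by perturbations of a given size.
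\end{abstract}

\title{O'Neill's Theorem in a Single Equivalent Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Two requirements recur in the theory of equilibrium refinements. A solution should survive small changes in payoffs, and it should be unaffected by the addition of strategies that duplicate existing ones. Kohlberg and Mertens \cite{KM} combined them in the concept of hyperstability, which asks for robustness to payoff perturbations in every equivalent game. Since there are infinitely many equivalent games, one would like a criterion that refers to the given game alone.

Fixed point theory suggests the index. By O'Neill's Theorem (Theorem 5.2 in \cite{O}), a component of fixed points of a Euclidean map in dimension at least two can be replaced, through an arbitrarily small change of the map, by any finite subset of itself, with any indices that have the right sum. In particular, a component is robust exactly when its index is nonzero. For games, a nonzero index implies robustness in every equivalent game \cite{R,GW97}. Hauk and Hurkens \cite{HH} found a component of index zero that is robust to payoff perturbations of the given game, and they conjectured that no such component is robust in all equivalent games.

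Govindan and Wilson \cite{GW05} proved a weaker statement: for each $\e>0$, a component of index zero is removed by an $\e$-perturbation of some equivalent game. Govindan, Laraki and Pahl \cite{GLP} extended this to a version of O'Neill's Theorem, in which finitely many completely mixed profiles near the components are prescribed, with indices $\pm1$. In both results the equivalent game depends on $\e$, and the construction uses more and more duplicates as $\e$ decreases. They therefore concern \emph{uniform} hyperstability and leave the conjecture open. Pahl and Pimienta \cite{PP} proved the conjecture for generic two-player extensive-form games. Govindan and Wilson \cite[Section 2]{GW25} report their extension of it to generic extensive-form games with more players, and conjecture in footnote 5 that it fails for general finite games. On the restriction to indices $\pm1$, Pahl \cite{P} showed that an isolated equilibrium of a three-player game can have any index, and raised the question of whether the theorem of \cite{GLP} extends to other integers.

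This paper settles these questions. We prove O'Neill's Theorem for games with one equivalent game that serves for every $\e$. The prescribed points may lie anywhere in the components, the boundary of the strategy space included. The prescribed indices may be any that isolated equilibria can have, and only pure strategies are duplicated. As a consequence, the conjecture of Hauk and Hurkens holds in all finite games, and the conjectured gap between hyperstability and uniform hyperstability does not exist. The theorem also covers perturbations that are not small, it has a converse, and it extends to infinite sets of equilibria.

A small example shows the mechanism. Let player 1 have strategies $T$ and $B$, let player 2 have the single strategy $L$, and let all payoffs be zero. The equilibria form a segment, and no perturbation isolates an interior point of it. Now copy $L$, fix $p\in(0,1)$, and perturb as follows.
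\[
\begin{array}{c|c|c|}
\multicolumn{1}{c}{} & \multicolumn{1}{c}{L} & \multicolumn{1}{c}{L'}\\ \cline{2-3}
T & (\e,\,0) & (-\e,\ \e(1-p))\\ \cline{2-3}
B & (0,\,0) & (0,\ -\e p)\\ \cline{2-3}
\end{array}
\]
Player 2 prefers $L'$ when $T$ has probability above $p$, and $L'$ in turn makes $T$ unattractive. The only equilibrium puts probability $p$ on $T$. Player 2's choice between the copies thus observes player 1 and pays him a correcting bonus. The numbers $p$ and $\e$ enter the payoffs but not the strategy sets. We show that a feedback device of bounded size can do the same job in any game.

From \cite{GW05} and \cite{GLP} we take the use of the Hopf Extension Theorem and of bonuses that are controlled by a neighboring player. We apply the Hopf theorem on the graph of the equilibrium correspondence, parametrized as in \cite{KM}; the link between essential projections of this graph and coincidence points goes back to Mertens \cite{M}. The devices that make equilibria perform logical and arithmetic operations are standard in complexity theory \cite{DGP,EY}. Eliminating unwanted equilibria by strategies that are inferior replies to the wanted ones is the theme of \cite{GLP23}. The new ingredient is a reduction to a covering problem that depends only on the topological type of the graph, of which there are finitely many.

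Section \ref{sec def} gives the definitions and the results. Section \ref{sec guide} explains the plan of the main proof, which occupies Section \ref{sec proof}. Section \ref{sec rest} derives the other results, and the Appendix proves a finiteness lemma.

\section{Preliminary Definitions and Statement of the Theorems}\label{sec def}

A game $G$ has players $1,\ldots,N$, where $N\ge2$. Players are numbered cyclically, so that $N+1=1$. Player $n$ has a finite set $S_n$ of pure strategies, a simplex $\S_n$ of mixed strategies, and a payoff function $G_n$, which is extended multilinearly to $\S=\prod_n\S_n$. The sets $S_n$ are taken to be disjoint, and $\|\cdot\|$ is the maximum norm.

An \emph{$\e$-perturbation} of $G$ is a game $G+H$ with the same strategies and $|H_n(s)|\le\e$ for all $n$ and all pure profiles $s$. A \emph{bonus} is a vector $b$ with one coordinate for each pure strategy of each player. In the game $G\oplus b$, a player who uses $s$ receives $b_s$ on top of his payoff in $G$. The \emph{regret} of $s\in S_n$ at $\s$ is
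\[
R_s(\s)=\max_{t\in S_n}G_n(t,\s_{-n})-G_n(s,\s_{-n}).
\]
If every strategy used by $\s$ has regret at most $2c$, then $\s$ is an equilibrium of $G\oplus b$ for
\begin{equation}\label{eq bonus}
b_s=\min\{R_s(\s),2c\}-c\in[-c,c].
\end{equation}
For $\eta\ge0$ we define two sets of approximate equilibria:
\begin{align*}
W_\eta&=\{\s\in\S \mid R_s(\s)\le2\eta\text{ for all $n$ and all $s$ with }\s_n(s)>0\},\\
W^*_\eta&=\{\s\in\S \mid G_n(t,\s_{-n})-G_n(\s)\le 2\eta\text{ for all $n$ and all }t\in S_n\}.
\end{align*}
Both are compact and semialgebraic, so they have finitely many components. They increase with $\eta$, and for $\eta=0$ both are the set of equilibria.

\begin{definition}
A game $\bar G$ with pure strategy sets $\bar S_n$ is \emph{equivalent} to $G$ if there are maps $\phi_n:\bar S_n\to\S_n$, whose images contain $S_n$, such that $\bar G=G\circ\phi$. Here $\phi$ is the product of the affine extensions of the $\phi_n$, and we say that $\bar\s$ \emph{projects} to $\phi(\bar\s)$. If each $\phi_n$ maps $\bar S_n$ into $S_n$, then $\bar G$ is a \emph{replication} of $G$ and the elements of $\phi_n^{-1}(s)$ in $\bar S_n$ are the \emph{copies} of $s$. We write $G^K$ for the replication in which each pure strategy has exactly $K$ copies.
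\end{definition}

\subsection{Fixed Point Index}
Each set of equilibria that is open and closed in the set of all equilibria has an integer index, defined through the best-reply correspondence. We use the following facts; see \cite{McL,GW97,GW05,DG}.
\begin{enumerate}
\item[(I1)] The index is additive, the empty set has index $0$, and the set of all equilibria has index $1$. If no game in a continuous path of games has an equilibrium on the boundary of an open set $O\subseteq\S$, then the index of the equilibria in $O$ is constant along the path.
\item[(I2)] A component $C$ of $G$ and the component $\phi^{-1}(C)$ of an equivalent game have the same index.
\item[(I3)] Deleting strictly inferior replies to an isolated equilibrium does not change its index.
\item[(I4)] Let $G(\s)$ be the vector of the payoffs $G_n(s,\s_{-n})$ of all pure strategies, and let $\pr$ be the nearest-point retraction onto $\S$. The equilibria are the fixed points of the map $\s\mapsto\pr(\s+G(\s))$ of \cite{GPS}, and their indices are their indices under this map.
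\end{enumerate}

Near a completely mixed equilibrium, fix a reference strategy for each player and use the probabilities of the other strategies as coordinates. Let $\Delta$ list the payoff gains of these strategies over the reference strategies. In these coordinates the displacement of the map in (I4) is $-\Delta$ multiplied by a positive definite matrix. Hence the index of an isolated completely mixed equilibrium is the local degree of $-\Delta$. An equilibrium is \emph{regular} if all unused strategies are strictly inferior replies and, once they are deleted, $\Delta$ has a nonsingular Jacobian at the equilibrium.

We need the Hopf Extension Theorem in the following form. \emph{Let $O\subset\Re^d$, $d\ge2$, be bounded, open and connected. If a continuous map $\bar O\to\Re^d$ has no zeros on $\partial O$ and has degree zero, then it agrees on $\partial O$ with a continuous map $\bar O\to\Re^d\setminus\{0\}$.} This follows from Theorem 1.8 in Chapter 5 of \cite{H}, applied to a compact connected $d$-manifold with boundary in $O$ whose interior contains all the zeros.

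\subsection{Statement of the Theorems}
A \emph{list} is a finite sequence of pairs $(\s^j,r_j)\in\S\times\mathbb Z$, $j=1,\ldots,m$. The profiles need not be distinct. Put $I_2=\{-1,0,1\}$ and $I_N=\mathbb Z$ for $N\ge3$.

\begin{definition}
A perturbation of a game equivalent to $G$ \emph{realizes} the list if it has exactly $m$ equilibria $\bar\s^1,\ldots,\bar\s^m$, where $\bar\s^j$ projects to $\s^j$ and has index $r_j$.

Let $W\subseteq\S$ be a compact semialgebraic set that contains all equilibria of $G$. The list is \emph{balanced in $W$} if every $\s^j$ lies in $W$ and, for each component $D$ of $W$, the sum $\sum_{\s^j\in D}r_j$ is the index of the set of equilibria of $G$ in $D$.
\end{definition}

A list that is balanced in $W$ is balanced in every larger such set. Balance in $W_0$ is the hypothesis of O'Neill's Theorem: the points are equilibria, and the numbers attached to each component add up to its index.

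\begin{theorem}\label{main}
Fix $N\ge2$, the sets $S_1,\ldots,S_N$, and an integer $M$. There is an integer $K$ such that the following holds for every game $G$ with these strategy sets, every $\eta\ge0$, and every list with $m\le M$ and $|r_j|\le M$ for all $j$.
\begin{enumerate}
\item If the list is balanced in $W_\eta$ and all $r_j$ belong to $I_N$, then for every $\e>\eta$ it is realized by an $\e$-perturbation of $G^K$. The equilibria with $r_j=\pm1$ can be taken to be regular.
\item If the list is realized by an $\eta$-perturbation of any replication of $G$, then it is balanced in $W_\eta$ and all $r_j$ belong to $I_N$.
\end{enumerate}
\end{theorem}

Since points may be repeated, the equilibria above a given point can have any total index even when $N=2$. The case $\eta=0$ shows that $\e>\eta$ cannot be replaced by $\e=\eta$. The dependence of $K$ on $M$ is also unavoidable, because games of a given size have boundedly many isolated equilibria. Our proof does not give an explicit value for $K$.

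\begin{example}
Consider the $2\times2$ game that pays both players $1$ on the diagonal and $0$ elsewhere. For $\eta<1/2$, the set $W_\eta$ consists of the two pure equilibria and a square around the mixed one. For $\eta=1/2$ it is all of $\S$. So a perturbation of size less than $1/2$ of any replication leaves at least three equilibria, while for each $\e>1/2$ any profile is the projection of the unique equilibrium of an $\e$-perturbation of $G^K$.
\end{example}

A closed set $E\subseteq\S$ is \emph{robust} in an equivalent game $\bar G$ if for each neighborhood $U$ of $E$ there is $\delta>0$ such that every $\delta$-perturbation of $\bar G$ has an equilibrium that projects into $U$. A \emph{hyperstable set} is a minimal closed set of equilibria that is robust in every equivalent game.\footnote{Kohlberg and Mertens identify games with the same reduced normal form. Their definition is this one, applied to the reduced normal form.}

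\begin{corollary}\label{cor}
There is an integer $K$, depending only on the sets $S_1,\ldots,S_N$, such that the following are equivalent for every game $G$ and every closed set $E\subseteq\S$.
\begin{enumerate}
\item $E$ contains a component of equilibria with nonzero index.
\item $E$ is robust in every equivalent game, with $\delta$ independent of that game.
\item $E$ is robust in every equivalent game.
\item $E$ is robust in $G^K$.
\end{enumerate}
In particular, the hyperstable sets of $G$ are exactly its components with nonzero index.
\end{corollary}

For components, the equivalence of (1) and (2) is the theorem of \cite{GW05}, and that of (1) and (3) is the conjecture of \cite{HH}.

If duplicates of mixed strategies are allowed, then $W^*_\eta$ takes the place of $W_\eta$.

\begin{theorem}\label{mixed}
If a list is balanced in $W^*_\eta$ and all $r_j$ belong to $I_N$, then for every $\e>\eta$ it is realized by an $\e$-perturbation of some game equivalent to $G$. Conversely, both conditions hold for every list that is realized by an $\eta$-perturbation of an equivalent game.
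\end{theorem}

The set $W^*_{\e/2}$ contains pairwise disjoint connected neighborhoods $V_i$ of the components of equilibria. Taking the points in these $V_i$ gives the main theorem of \cite{GLP}, without the requirements that they be distinct and completely mixed and that their indices be $\pm1$.

Our last result concerns infinite sets. Call a compact set $E\subseteq\S$ \emph{admissible} if it is semialgebraic, when $N\ge3$, or if it is a finite union of products of a polytope in $\S_1$ and a polytope in $\S_2$, when $N=2$. Attach an integer $r_j$ to each component $E_j$ of $E$. A perturbation \emph{realizes} $(E,r)$ if its set of equilibria projects onto $E$ and, for each $j$, the equilibria above $E_j$ have total index $r_j$. (They are not required to form a connected set.) The pair $(E,r)$ is \emph{balanced} in $W$ if $E\subseteq W$ and the list obtained by choosing a point from each $E_j$ is balanced in $W$.

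\begin{theorem}\label{sets}
If $E$ is admissible and $(E,r)$ is balanced in $W_\eta$, then there is $K$ such that, for every $\e>\eta$, some $\e$-perturbation of $G^K$ realizes $(E,r)$. Conversely, both conditions hold whenever an $\eta$-perturbation of a replication of $G$ realizes $(E,r)$.
\end{theorem}

\section{A Guide to the Proof of Theorem \ref{main}}\label{sec guide}

Step 1 proves part (2). For part (1), Step 2 builds a slightly perturbed replication $\Gamma$ in which each prescribed point appears as an isolated equilibrium $x^j$ of $\Gamma\oplus b^j$, for a suitable bonus $b^j$. The rest of the proof lets the players control one another's bonuses in such a way that no other equilibrium survives.

In \cite{GW05,GLP} the bonus is a function of the strategy profile, and it is approximated on a fine triangulation. This is what makes the number of duplicates grow. Here the bonus also reacts to itself. We work on the graph $\E$ of pairs $(x,b)$ such that $x$ is an equilibrium of $\Gamma\oplus b$ and $b$ lies in a cube. To rule out a point of $\E$, it is enough that some coordinate of $b$ is pushed up there without being at its maximum, or pushed down without being at its minimum. In Step 3 the Hopf theorem supplies a direction in which to push at every point other than the $(x^j,b^j)$.

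In Step 4 we keep only the signs of this direction. They give a cover of $\E$, away from the prescribed points, by sets labeled ``raise this coordinate'' or ``lower this coordinate.'' The conditions on the cover only say that certain sets are disjoint, so they are preserved by homeomorphisms. As the game, the points and $\e$ vary, only finitely many topological types occur. One cover for each type is therefore enough, and this bounds the number of inequalities needed to describe the cover.

In Step 5 we build networks of payoff-irrelevant choices that check these inequalities. With three or more players, a network can evaluate polynomials. With two players, our networks only check affine inequalities in the strategy of one player at a time. This suffices because $\E$ is then a union of products of polytopes.

Step 6 assembles the game and Step 7 finds its equilibria. At the prescribed points every added choice is a strict best reply, so these equilibria stay isolated and keep their indices.

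\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
\textbf{Notation} & \textbf{Meaning}\\ \hline
$\Gamma$, $A_n$, $X$ & auxiliary game, its pure strategies, its mixed profiles (Step 2)\\ \hline
$B$, $\E$ & cube of bonuses, graph of equilibria over it (Step 3)\\ \hline
$y^j=(x^j,b^j)$ & the prescribed points of $\E$ (Step 3)\\ \hline
$Z$ & $\E$ without small cubes around the $y^j$ (Step 4)\\ \hline
$P_a^+$, $P_a^-$ & where the bonus of strategy $a$ is raised, lowered (Step 4)\\ \hline
$F_a^+$, $F_a^-$ & where raising it, lowering it, is not allowed (Step 4)\\ \hline
\end{tabular}
\end{center}

\section{Proof of Theorem \ref{main}}\label{sec proof}

\step{1} Part (2) of the theorem follows from two lemmas.

\begin{lemma}\label{lem balance}
Let $\bar G+H$ be an $\eta$-perturbation of a game equivalent to $G$. Let $W=W^*_\eta$, or let $W=W_\eta$ if $\bar G$ is a replication. Every equilibrium of $\bar G+H$ projects into $W$. For each component $D$ of $W$, those that project into $D$ have the same total index as the equilibria of $G$ in $D$.
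\end{lemma}

\begin{proof}
The perturbation changes the difference of two payoffs by at most $2\eta$. This gives the first claim, for all the games $\bar G+tH$ with $t\in[0,1]$. Surround the components of $W$ by open sets with disjoint closures. None of these games has an equilibrium on the boundary of the inverse image of such a set under $\phi$. Now apply (I1) and (I2).
\end{proof}

The next lemma is essentially due to Jansen \cite{J}.

\begin{lemma}\label{lem two}
An isolated equilibrium of a two-player game has index $-1$, $0$ or $1$.
\end{lemma}

\begin{proof}
Let $\s$ be the equilibrium. If all unused strategies are strictly inferior replies, delete them. The map $\Delta$ is then affine and has an isolated zero, so the index is $\pm1$.

Otherwise some player, say player 2, has an unused best reply $s$. Give $s$ a small positive bonus, and suppose that the new game has an equilibrium $\tau$ close to $\s$. Then $\tau_1$ uses only best replies to $\s_2$. The strategies used by $\s_2$ are used by $\tau_2$, so they are best replies to $\tau_1$ with the bonus, and hence without it. Thus $(\tau_1,\s_2)$ is an equilibrium of the original game, and $\tau_1=\s_1$ because $\s$ is isolated. But against $\s_1$ the bonus makes $s$ strictly better than the strategies used by $\s_2$, a contradiction. By (I1), the index is $0$.
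\end{proof}

From now on we fix $G$, $\eta$, $\e$ and a list as in part (1), and we put
\[
\kappa=(\e-\eta)/4,\qquad \beta=\eta+2\kappa.
\]
A number is called \emph{bounded} if it has an upper bound that depends only on the sets $S_n$ and on $M$.

\step{2} We first create the prescribed equilibria, without regard to any others.

\begin{lemma}\label{lem local}
There is a $(\kappa/2)$-perturbation $\Gamma$ of a replication of $G$, with pure strategy sets $A_n$ of bounded size, and there are distinct profiles $x^j$ and bonuses $b^j$ with $\|b^j\|<\beta$, such that for each $j$:
\begin{enumerate}
\item $x^j$ projects to $\s^j$;
\item $x^j$ is an isolated equilibrium of $\Gamma\oplus b^j$ with index $r_j$, and it is regular if $r_j=\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $A_n$ consists of $S_n$ and $m$ disjoint blocks of copies, one for each $j$. Fix $j$, and for each $n$ choose $s_n^*$ in the support of $\s^j_n$. Player $n$'s part of block $j$ contains a copy of $s^*_n$, his reference strategy, and one more strategy for each of the \emph{variables} assigned to him below. Unless stated otherwise, the strategy of a variable is a copy of its owner's $s_n^*$. The variables in (a)--(c) come in pairs $(v_i,\mu_i)$ with different owners, and each pair comes with a function $g_i(v)$.
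\begin{enumerate}
\item[(a)] For each $n$ and each $s\ne s_n^*$ in the support of $\s^j_n$, there is a pair in which $v_i$ belongs to $n$ and $\mu_i$ to $n+1$. The strategy of $v_i$ is a copy of $s$, and $g_i(v)=v_i$.
\item[(b)] If $r_j<0$, there is a pair in which $v_i$ belongs to player 1 and $\mu_i$ to player 2, with $g_i(v)=-v_i$.
\item[(c)] If $k=|r_j|\ge2$, so that $N\ge3$, there are $2k+2$ further pairs. Their $v_i$ are the real and imaginary parts of complex variables $w_0,\ldots,w_k$. Player 1 owns $w_0$, player 2 owns $w_1,\ldots,w_k$, and player 3 owns the $\mu_i$. The $g_i$ are, in the same order, the real and imaginary parts of
\[
w_1-w_0,\quad w_2-w_0w_1,\quad\ldots,\quad w_k-w_0w_{k-1},\quad w_k .
\]
\item[(d)] If $r_j=0$, there are two unpaired variables $\nu_1$ and $\nu_2$, owned by players 1 and 2.
\end{enumerate}
The map in (c) is holomorphic. Its first $k$ components vanish exactly on the curve $w_l=w_0^l$, on which its last component is $w_0^k$. So it has an isolated zero of local degree $k$. Consequently $g=(g_i)$ vanishes only at $v=0$, and its local degree there is $r_j$ if $r_j\ne0$.

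Let $x^j_n$ give probability $\s^j_n(s)$ to the copy of $s$ in (a), and probability zero to the strategies in (d). Let it divide $\s^j_n(s_n^*)$ equally among the remaining strategies of $n$ in block $j$. Then $x^j$ projects to $\s^j$. For a profile $x$ supported on block $j$, the value of the variable with strategy $a$ is defined to be $x(a)-x^j(a)$. The variables are then affine coordinates on this face, with origin $x^j$.

The perturbation is zero at pure profiles that do not lie in a single block. On block $j$ it pays zero to the reference strategies, and it pays
\[
-\delta\mu_i,\qquad \delta g_i(v),\qquad \delta\nu_2,\qquad \delta\nu_1
\]
to the strategies of $v_i$, $\mu_i$, $\nu_1$ and $\nu_2$ respectively. Each of these expressions is multiaffine in the mixed strategies of the recipient's opponents, so it is the expectation of a payoff defined on pure profiles. For small $\delta>0$ this is a $(\kappa/2)$-perturbation, which we call $\Gamma$.

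Put $b^j_a=R_s(\s^j)-\eta$ if $a$ is a copy of $s$ in block $j$, and $b^j_a=-\eta-\kappa$ if $a$ is outside block $j$. Since $\s^j\in W_\eta$, we have $\|b^j\|\le\eta+\kappa<\beta$. Against $x^j$, all strategies of a player in block $j$ earn the same payoff in $\Gamma\oplus b^j$, and his other strategies earn at least $\kappa$ less. So $x^j$ is an equilibrium, all nearby equilibria are supported on block $j$, and by (I3) we may delete the other strategies. The gains of the strategies of $v$ and $\mu$ over the reference strategies are
\[
\Delta(v,\mu)=(\gamma(v)-\delta\mu,\ \delta g(v)).
\]
Here $\gamma$ comes from $G$ and $b^j$. It depends only on the $v_i$ in (a), which determine the projection to $\S$, and $\gamma(0)=0$.

Suppose $r_j\ne0$. Equilibria near $x^j$ are zeros of $\Delta$. The only zero is the origin, and this remains true when $\gamma$ is replaced by $t\gamma$ with $t\in[0,1]$. So $x^j$ is isolated, and its index is the local degree of $(v,\mu)\mapsto(\mu,-g(v))$. The linear map $(u,\mu)\mapsto(\mu,-u)$ has determinant $1$, so this degree is that of $g$, namely $r_j$. If $r_j=\pm1$, then $g$ is linear and invertible, so the Jacobian of $\Delta$ is nonsingular.

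Suppose $r_j=0$. At an equilibrium near $x^j$ the reference strategies are used, so the gains $\delta\nu_2$ and $\delta\nu_1$ are not positive. As $\nu_1$ and $\nu_2$ are probabilities, both vanish, and then $v=\mu=0$ as before. So $x^j$ is isolated. Any positive bonus for the strategy of $\nu_1$ makes it strictly better than the reference strategy throughout the face, and so removes all equilibria near $x^j$. By (I1), the index is $0$.
\end{proof}

\step{3} Let $A=\bigcup_nA_n$, let $X$ be the set of mixed profiles of $\Gamma$, and put
\[
B=[-\beta,\beta]^A,\qquad \E=\{(x,b)\in X\times B\mid x\text{ is an equilibrium of }\Gamma\oplus b\}.
\]
The points $y^j=(x^j,b^j)$ belong to the compact set $\E$.

\begin{lemma}\label{lem hopf}
There are pairwise disjoint neighborhoods $Q_j$ of the $y^j$ in $\E$ and a continuous map $f:\E\to\Re^A$ such that:
\begin{enumerate}
\item $f(x,b)=b$ if $b\in\partial B$;
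\item $f(x,b)=b-b^j$ on $Q_j$;
\item $f$ vanishes only at $y^1,\ldots,y^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\Phi:\Re^A\to\Re^A$ by $\Phi(z)=z-\pr(z)-\Gamma(\pr(z))$, where $\pr$ is the retraction onto $X$. By (I4), the map $(x,b)\mapsto x+\Gamma(x)+b$ is a homeomorphism of $\E$ onto $\Phi^{-1}(B)$, with inverse $z\mapsto(\pr(z),\Phi(z))$. We identify these two sets.

For fixed $b$, composing $\pr$ and $x\mapsto x+\Gamma(x)+b$ in one order gives the map of (I4) for $\Gamma\oplus b$. Composing them in the other order gives a map with displacement $\Phi-b$. By the commutativity property of the fixed point index, indices of equilibria of $\Gamma\oplus b$ are degrees of the corresponding zeros of $\Phi-b$. In particular, $y^j$ is an isolated zero of $\Phi-b^j$ with local degree $r_j$.

The set $\Omega=\Phi^{-1}(\operatorname{int}B)$ is open, relatively compact and semialgebraic, so it has finitely many components. We claim that each component $\Omega'$ satisfies
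\begin{equation}\label{eq degree}
\deg(\Phi,\Omega')=\sum_{y^j\in\Omega'}r_j .
\end{equation}
Let $\eta'=\eta+\kappa/2$. For each component $D$ of $W_{\eta'}$, let $\Omega_D=\{(x,b)\in\Omega\mid\phi(x)\in D\}$. The set $\phi^{-1}(D)$ is connected, since it is compact and maps onto $D$ with convex fibers. If $x\in\phi^{-1}(D)$, every strategy used by $x$ has regret at most $2\eta'+\kappa=2(\eta+\kappa)$ in $\Gamma$. So formula \eqref{eq bonus} for $\Gamma$, with $c=\eta+\kappa<\beta$, gives a continuous section of the projection $\Omega_D\to\phi^{-1}(D)$. The fibers of this projection are convex. Hence $\Omega_D$ is connected, and it lies in one component of $\Omega$.

The list is balanced in $W_{\eta'}$, and $\Gamma$ is an $\eta'$-perturbation of a replication. By Lemma \ref{lem balance}, each zero $(x,0)$ of $\Phi$ lies in some $\Omega_D$, and the zeros in $\Omega_D$ have total degree $\sum_{y^j\in\Omega_D}r_j$. Each $y^j$ also lies in some $\Omega_D$. Summing over the $\Omega_D$ contained in $\Omega'$ proves \eqref{eq degree}.

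Choose disjoint closed balls $Q_j\subset\Omega$, centered at the $y^j$, such that $y^j$ is the only zero of $\Phi-b^j$ in $Q_j$. By Tietze's theorem there is a continuous $f_0:\E\to\Re^A$ that equals $\Phi$ on $\E\setminus\Omega$ and $\Phi-b^j$ on $Q_j$. For each component $\Omega'$, the open set $O=\Omega'\setminus\bigcup_jQ_j$ is connected, because $|A|\ge2$. The map $f_0$ has no zeros on $\partial O$. It agrees with $\Phi$ on $\partial\Omega'$, so its degree on $O$ is zero by \eqref{eq degree}. Using the Hopf Extension Theorem, replace $f_0$ on each $\bar O$ by a map without zeros that has the same boundary values. The result is $f$.
\end{proof}

\step{4} Choose $\rho>0$ so small that the cubes $\{y \mid \|y-y^j\|\le2\rho\}$ are disjoint, that the $j$th cube meets $\E$ only inside $Q_j$, and that no coordinate of any difference $y^j-y^{j'}$ has absolute value $\rho$ or $2\rho$. For $a\in A$, and writing $y=(x,b)$, define the compact sets
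\begin{align*}
Z&=\{y\in\E\mid \|y-y^j\|\ge2\rho\text{ for all }j\},\\
F_a^+&=\{y\in Z\mid b_a=\beta,\text{ or, for some $j$, }\|y-y^j\|\le2\rho\text{ and }b_a\ge b^j_a\},\\
F_a^-&=\{y\in Z\mid b_a=-\beta,\text{ or, for some $j$, }\|y-y^j\|\le2\rho\text{ and }b_a\le b^j_a\}.
\end{align*}

\begin{definition}
A \emph{steering cover} is a family of compact sets $P_a^+,P_a^-\subseteq Z$, $a\in A$, whose union is $Z$ and which satisfy, for every $a$,
\[
P_a^+\cap P_a^-=P_a^+\cap F_a^+=P_a^-\cap F_a^-=\emptyset .
\]
\end{definition}

A steering cover exists. Indeed, by Lemma \ref{lem hopf} there is $c>0$ with $\|f\|\ge c$ on $Z$, and we have $f_a\ge0$ on $F_a^+$ and $f_a\le0$ on $F_a^-$. So we can take
\[
P_a^+=\{y\in Z\mid f_a(y)\le-c\},\qquad P_a^-=\{y\in Z\mid f_a(y)\ge c\}.
\]

We need a steering cover with a short description. Call the coordinates of $y$ \emph{signals}, and let $d$ be their number. For $a\in A_n$, the signal $x(a)$ is \emph{owned} by player $n$ and the signal $b_a$ by player $n+1$. If $N\ge3$, a \emph{test} is any polynomial in the signals. If $N=2$, a test is an affine function of the signals of one owner. A \emph{formula of length $L$} is a function
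\[
\psi(y)=\max_{1\le i\le L}\ \min_{1\le l\le L}\ p_{il}(y),
\]
where the $p_{il}$ are tests of degree at most $L$, not necessarily distinct.

\begin{lemma}\label{lem finite}
There is an integer $L$, depending only on $N$, the sizes of the $A_n$, and $m$, with the following property. Whenever a steering cover exists, there is one in which each $P_a^+$ equals $\{y\in\Re^d\mid\psi_a(y)\ge0\}$ for a formula $\psi_a$ of length $L$.
\end{lemma}

The proof is in the Appendix. Fix such a cover. Since $P_a^-$ is compact and disjoint from $P_a^+$, we can add a small positive constant to all the tests of $\psi_a$ and obtain
\begin{equation}\label{eq separate}
\psi_a>0\ \text{ on }P_a^+,\qquad \psi_a<0\ \text{ on }P_a^- .
\end{equation}

\step{5} An \emph{agent} of player $n$ is an additional choice that $n$ makes among finitely many actions. When agents are added to a game, a pure strategy of $n$ consists of a \emph{base} strategy from that game and an action for each of his agents, and it is a copy of the base strategy. Each agent has a payoff that depends on its own action and on the pure strategies of the other players. We add $\theta$ times this payoff to the payoff of its owner, where $\theta>0$.

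In our constructions, the rest of a player's payoff never depends on the actions of his own agents. A mixed strategy is therefore a best reply if and only if its marginal on the base strategies is optimal and its marginal for each agent is optimal for that agent. This condition does not depend on $\theta$.

A \emph{binary} agent $\alpha$ has actions $0$ and $1$. The probability $q_\alpha$ of action $1$ is a variable owned by the owner of $\alpha$. Action $0$ pays zero, and the payoff of action $1$ is the agent's \emph{gain}. A gain may be any polynomial in the signals and the variables in which no monomial has a factor owned by the owner of $\alpha$, or two factors with the same owner. Each signal will be an affine function of its owner's mixed strategy, so such a polynomial is the expectation of a payoff defined on the pure profiles of the other players.

A \emph{network} is a finite set of binary agents whose gains involve only the signals and one another's variables. A \emph{state} at $y\in X\times B$ is a vector $(q_\alpha)$ of probabilities such that $q_\alpha=1$ whenever the gain of $\alpha$ is positive and $q_\alpha=0$ whenever it is negative. A state is \emph{strict} if no gain is zero.

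\begin{lemma}\label{lem detector}
For each formula $\psi$ of length $L$ there is a network, the \emph{detector} of $\psi$, whose size has a bound depending only on $N$, $d$ and $L$. It has $N$ designated variables, the \emph{outputs}, one owned by each player, and the following properties.
\begin{enumerate}
\item In every state at $y$, all outputs are $1$ if $\psi(y)>0$, and all are $0$ if $\psi(y)<0$.
\item If $\psi(y)\ge0$, then in some state at $y$ all outputs are $1$.
\item If each test of $\psi$ is an affine function of one signal and no test vanishes at $y$, then there is exactly one state at $y$, and it is strict.
\end{enumerate}
\end{lemma}

\begin{proof}
We first give each test $p$ an agent whose gain equals $p(y)$ in every state. If $p$ is affine in the signals of one player $n$, we give player $n+1$ an agent with gain $p(y)$. This covers the case $N=2$ and the situation in (3).

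For the other tests $N\ge3$, and we use the following device. Let $T$ take values in $[0,1]$ and be a permitted gain for player $n'$, and let $n\ne n'$. Give $n$ an agent $\alpha$ with gain $q_{\alpha'}-1/2$, and give $n'$ an agent $\alpha'$ with gain $T-q_\alpha$. If $q_\alpha<T$ in a state, then $q_{\alpha'}=1$ and so $q_\alpha=1$, which is impossible. If $q_\alpha>T$, then $q_{\alpha'}=0$ and so $q_\alpha=0$, which is also impossible. Thus $q_\alpha=T$ in every state. Conversely, $q_\alpha=T$ and $q_{\alpha'}=1/2$ are optimal for both agents.

Rescale the signals affinely to lie in $[0,1]$. Use the device to copy each of them to player 1 and to player 2, choosing $n'$ different from both the owner and the recipient. With $n=1$ and $n'=3$, the device multiplies a variable of player 1 by a variable of player 2. By induction on the degree, each nonconstant monomial of degree at most $L$ in the rescaled signals becomes a variable of player 1. The test $p$ is affine in these variables, and we give player 2 an agent with this gain.

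A \emph{relay} of a variable $q$ is an agent of another player with gain $q-1/2$. It reproduces the values $0$ and $1$. Let $u_{il}$ be the variable of the agent for $p_{il}$, relayed to player 1 if he does not own it. For each $i$, give player 2 an agent with variable $u_i$ and gain $\sum_lu_{il}-L+1/2$. Give player 1 an agent with gain $\sum_iu_i-1/2$. This last variable and its relays to the other players are the outputs.

If $\psi(y)>0$, then for some $i$ all the $u_{il}$ are $1$, so $u_i=1$ and the outputs are $1$. If $\psi(y)<0$, then for each $i$ some $u_{il}$ is $0$, so every $u_i$ is $0$ and the outputs are $0$. This proves (1). For (2), set the devices as above, and let the agent for $p$ play $1$ if $p(y)\ge0$ and $0$ otherwise. Once the agents for the tests play pure actions, each later agent has a nonzero gain and its action is determined. This proves (2) and (3).
\end{proof}

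A network can be switched off. Suppose that each player $n$ owns a quantity $z_n\in[0,1]$ determined outside the network. To \emph{disable the network by $z$} is to subtract $\lambda z_{n+1}$ from the gain of each of its agents owned by $n$, where $\lambda$ exceeds the absolute values of all its gains. If all $z_n$ are $0$, the states are unchanged. If all $z_n$ are $1$, the only state is $q=0$, and it is strict.

\step{6} We now define the game. Add the following agents to $\Gamma$.
\begin{enumerate}
\item[(i)] For each $j$, the detector of $2\rho-\|y-y^j\|$.
\item[(ii)] The detector of $\max_j(\rho-\|y-y^j\|)$, which we call the \emph{switch}.
\item[(iii)] For each $a\in A$, the detector of $\psi_a$, disabled by the outputs of the switch.
\item[(iv)] For each $n$ and $a\in A_n$, a \emph{paymaster} owned by player $n+1$. Its actions, their \emph{values}, and their payoffs are
\[
\begin{array}{l|ccc}
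\text{action} & + & - & j\in\{1,\ldots,m\}\\ \hline
\text{value} & \beta & -\beta & b^j_a\\
\text{payoff} & q_a & 1-q_a & 2t_j
\end{array}
\]
Here $q_a$ and $t_j$ are the outputs, owned by player $n+2$, of the detector of $\psi_a$ and of the $j$th detector in (i).
\end{enumerate}
The functions in (i) and (ii) are formulas of bounded length, whose tests are $2\rho\pm(y_l-y^j_l)$ and $\rho\pm(y_l-y^j_l)$. The signal $x(a)$ is the probability of the base strategy $a$. The signal $b_a$ is the expected value of the action of the paymaster for $a$. So every signal is affine in its owner's mixed strategy, and $y\in X\times B$.

When player $n$ uses the base strategy $a$, he receives his payoff in $\Gamma$, the value of the action of the paymaster for $a$, and $\theta$ times the payoffs of his own agents. Choose $\theta$ so small that the last part is at most $\kappa/2$ in absolute value. The resulting game $\hat\Gamma$ is a perturbation of a replication of $G$, of size at most
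\[
\kappa/2+\beta+\kappa/2=\e-\kappa .
\]

\step{7} Consider an equilibrium of $\hat\Gamma$, with signals $y=(x,b)$. The base strategies are optimal, so $x$ is an equilibrium of $\Gamma\oplus b$. That is, $y\in\E$.

We show that $y\notin Z$. Otherwise the outputs of the switch are $0$, so the detectors in (iii) work as in Lemma \ref{lem detector}. The point $y$ lies in some $P_a^+$ or $P_a^-$. Suppose $y\in P_a^+$. By \eqref{eq separate}, $q_a=1$. The paymaster for $a$ then gets $1$ from the action $+$ and $0$ from the action $-$. It gets $0$ from the action $j$ unless $\|y-y^j\|\le2\rho$. So it uses only $+$ and actions $j$ with $\|y-y^j\|\le2\rho$. Because $y\notin F_a^+$, each of these actions has a value strictly greater than $b_a$. This is impossible, since $b_a$ is an average of these values. The case $y\in P_a^-$ is symmetric.

Therefore $\|y-y^j\|<2\rho$ for some $j$. The outputs of the $j$th detector in (i) are then $1$, and those of the other detectors in (i) are $0$. Every paymaster strictly prefers the action $j$, so $b=b^j$. As $y\in Q_j$, Lemma \ref{lem hopf} gives $y=y^j$.

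By the choice of $\rho$, no test in (i) or (ii) vanishes at $y^j$. So each of these detectors has a unique state at $y^j$, which is strict. The outputs of the switch are $1$, so all agents in (iii) strictly prefer $0$. Thus every agent plays a pure action that is determined by $j$ and strictly optimal. There is exactly one mixed profile $\bar\s^j$ with these actions and with base marginals $x^j$. Conversely, $\bar\s^j$ has signals $y^j$ and is an equilibrium. Hence the equilibria of $\hat\Gamma$ are exactly $\bar\s^1,\ldots,\bar\s^m$, and $\bar\s^j$ projects to $\s^j$.

Any pure strategy in which some agent departs from its action in $\bar\s^j$ is a strictly inferior reply to $\bar\s^j$. Deleting all such strategies leaves the game $\Gamma\oplus b^j$, up to payoff terms that do not depend on the recipient's own strategy. By (I3) and Lemma \ref{lem local}, $\bar\s^j$ has index $r_j$, and it is regular if $r_j=\pm1$.

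Finally, $m$ and the sizes of the $A_n$ are bounded. By Lemma \ref{lem finite} so is $L$, and by Lemma \ref{lem detector} so is the number of agents. Hence there is $K$, depending only on the $S_n$ and $M$, such that each strategy of $G$ has at most $K$ copies in $\hat\Gamma$. Add further copies until each has exactly $K$. Let each new copy have the same effect on payoffs as some existing copy, except that it pays its owner $\kappa$ less. The new copies are strictly dominated, so they affect neither the equilibria, nor their indices, nor their regularity. The result is an $\e$-perturbation of $G^K$ that realizes the list. \qed

\section{Proofs of the Remaining Results}\label{sec rest}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $C_i$ be the components of equilibria of $G$ and $c_i$ their indices. A generic game close to $G$ has finitely many equilibria, all of index $\pm1$, so it has at least $\sum_i|c_i|$ of them. By Hardt's theorem (see the Appendix), the number of components of equilibria has a bound $M$ that depends only on the $S_n$. Hence $\sum_i|c_i|\le M$. Take $K$ from Theorem \ref{main} for this $M$.

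Suppose $C_i\subseteq E$ with $c_i\ne0$, and let $U$ be a neighborhood of $E$. As $\delta$ decreases to $0$, the compact sets $W^*_\delta$ decrease to the set of equilibria. So for small $\delta$, the component of $W^*_\delta$ that contains $C_i$ lies in $U$ and contains no other equilibria. Lemma \ref{lem balance} then gives (2). Clearly (2) implies (3), and (3) implies (4).

Suppose (1) fails. For each $i$ with $c_i\ne0$, choose a point of $C_i\setminus E$, and list it $|c_i|$ times with the number $\operatorname{sign}c_i$. This list is balanced in $W_0$. By Theorem \ref{main}, it is realized by arbitrarily small perturbations of $G^K$. The complement of the chosen points is a neighborhood of $E$ into which none of their equilibria projects. So (4) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
The converse follows from Lemmas \ref{lem balance} and \ref{lem two}. For the direct part, fix $\eta'\in(\eta,\e)$ and triangulate each $\S_n$. Let $G'$ be the equivalent game whose pure strategies are the vertices of the triangulations. Barycentric coordinates give a continuous semialgebraic map $\tau$ from $\S$ to the mixed profiles of $G'$, with $\phi\circ\tau$ the identity. If the triangulations are fine enough, then each vertex used by $\tau_n(\s_n)$ earns within $2(\eta'-\eta)$ of the payoff of $\s_n$ against $\s_{-n}$. So $\tau(W^*_\eta)$ is contained in the set $W_{\eta'}$ of the game $G'$.

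Let $W'$ be the union of $\tau(W^*_\eta)$ and the set of equilibria of $G'$. The fibers of $\phi$ are convex, so the components of $W'$ are the sets $\tau(D)\cup\phi^{-1}(D\cap W_0)$, where $D$ is a component of $W^*_\eta$. By (I2), the list $(\tau(\s^j),r_j)$ is balanced in $W'$, and hence in the set $W_{\eta'}$ of $G'$. Now apply Theorem \ref{main} to $G'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}]
The set of equilibria of a finite game is compact and semialgebraic, and with two players it is a finite union of products of polytopes. Projection preserves these properties. Together with Lemma \ref{lem balance}, this proves the converse.

For the direct part, choose a point in each $E_j$ and list it $|r_j|$ times with the number $\operatorname{sign}r_j$. By Theorem \ref{main}, there is $K_0$, independent of $\e$, such that this list is realized by a perturbation $G^{K_0}+H$ of size less than $\e$. We add equilibria of total index zero above each $E_j$.

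The signals are now the coordinates of the profile $\s\in\S$ to which the base strategies project, with $\s_n$ owned by $n$. We have $E=\{\s\in\S\mid\psi(\s)\ge0\}$ for some formula $\psi$. For $N=2$ this is immediate, and for $N\ge3$ it is the finiteness theorem quoted in the Appendix. Lemma \ref{lem detector} and its proof apply unchanged to these signals. Add the following agents to $G^{K_0}$.
\begin{enumerate}
\item[(i)] For each $n$, a binary agent with variable $e_n$ and gain $e_{n+1}+o_{n+1}-2$, where $o_1,\ldots,o_N$ are the outputs of the detector in (ii).
\item[(ii)] The detector of $\psi$, disabled by $(1-e_1,\ldots,1-e_N)$.
\item[(iii)] For each $n$ and $s\in S_n$, a binary paymaster owned by $n+1$, with gain $e_n-1$. Its actions $0$ and $1$ have values $-\eta$ and $\eta$.
\end{enumerate}
If the agent of player $n+1$ in (i) plays $0$, then player $n$'s payoff in $G^{K_0}$ is perturbed by $H_n$. If it plays $1$, and $n$ uses a copy of $s$, then his payoff is perturbed instead by the value of the action of the paymaster for $s$. The agents' payoffs are added with a small weight $\theta$. This defines an $\e$-perturbation of $G^K$, where $K$ does not depend on $\e$.

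If $e_n>0$ in an equilibrium, then $e_{n+1}=o_{n+1}=1$. Going around the cycle of players, we see that either all $e_n$ are $0$, or all $e_n$ and all $o_n$ are $1$.

In the first case every added agent strictly prefers $0$. These equilibria are therefore those of $G^{K_0}+H$, and by (I3) they keep their indices.

In the second case the detector is not disabled and its outputs are $1$, so $\s\in E$. Every $\s\in E$ arises in this way. Indeed, take any base profile that projects to $\s$, set all $e_n=1$, and choose a state of the detector with all outputs $1$. The agents in (i) and (iii) are then indifferent. As $\s\in W_\eta$, the paymasters can mix so as to produce the bonus \eqref{eq bonus} with $c=\eta$, which makes the base profile optimal. Letting all these choices be independent gives an equilibrium.

The equilibria of the second kind above $E_j$ form an open and closed subset of the set of equilibria. Subtracting any positive constant from the gain of player 1's agent in (i) forces $e_1=0$, and so removes all equilibria near this subset. By (I1) its index is zero. Hence the equilibria above $E_j$ have total index $r_j$.
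\end{proof}

\section*{Appendix: Proof of Lemma \ref{lem finite}}

Fix the sets $A_n$ and the number $m$. The sets $Z$ and $F_a^\pm$ are determined by the parameter $p=(\Gamma,\beta,\rho,y^1,\ldots,y^m)$, which ranges over a Euclidean space $\Re^\nu$, with $\beta,\rho>0$. We write $Z_p$ to show this dependence. Two remarks follow directly from the definition of a steering cover.
\begin{enumerate}
\item[(A)] A homeomorphism $Z_p\to Z_{p'}$ that maps each $F_a^\pm$ onto its counterpart carries steering covers to steering covers.
\item[(B)] A steering cover remains one if each of its sets is replaced by a larger compact subset of $Z_p$ within a sufficiently small distance of it.
\end{enumerate}

\subsection*{Three or more players}
We use two results from \cite{BCR}.

\emph{Hardt's theorem} (Theorem 9.3.2). Let $\mathcal Z\subseteq\Re^\nu\times\Re^d$ be semialgebraic, with fibers $Z_p$, and let finitely many semialgebraic subsets $\mathcal F$ of $\mathcal Z$ be given. Then $\Re^\nu$ has a finite partition into semialgebraic sets $T$ with the following property. For any $p_0\in T$, there is a semialgebraic homeomorphism $h:T\times Z_{p_0}\to\mathcal Z\cap(T\times\Re^d)$ that preserves the first coordinate and maps $T\times\mathcal F_{p_0}$ onto $\mathcal F\cap(T\times\Re^d)$ for each $\mathcal F$.

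\emph{The finiteness theorem} (Theorem 2.7.2). A closed semialgebraic subset of a Euclidean space is a finite union of sets each of which is defined by finitely many weak polynomial inequalities.

Our sets $Z$ and $F_a^\pm$ are the fibers of semialgebraic subsets of $\Re^\nu\times\Re^d$, so Hardt's theorem applies to them. In each piece $T$ that contains a parameter with a steering cover, fix one such parameter $p_0$ and a steering cover $(P_a^\pm)$ for it. By (B) we may assume that its sets are semialgebraic: cover each by finitely many small closed cubes that meet it, and intersect with $Z_{p_0}$. By (A), the fibers of the semialgebraic sets $h(T\times P_a^\pm)$ form a steering cover for every $p\in T$.

Since $P_a^+$ is compact, $h(T\times P_a^+)$ is closed in $T\times\Re^d$. Its fiber over $p\in T$ is therefore also the fiber of its closure in $\Re^\nu\times\Re^d$. By the finiteness theorem, this closure has the form $\{\max_i\min_lp_{il}(p,y)\ge0\}$ for finitely many polynomials $p_{il}$. Fixing $p$ gives a formula in $y$ whose length does not depend on $p\in T$. There are finitely many pairs $(T,a)$, and we let $L$ be the largest of the lengths.

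\subsection*{Two players}
Let $Y_1$ be the polytope of the signals of player 1, namely $x_1$ and $(b_a)_{a\in A_2}$, and define $Y_2$ symmetrically. Then $X\times B=Y_1\times Y_2$. Player 1's equilibrium conditions say that, for all $a,a'\in A_1$,
\[
x(a)=0\quad\text{or}\quad \Gamma_1(a,x_2)+b_a\ge\Gamma_1(a',x_2)+b_{a'} .
\]
The first alternative is an affine condition on $Y_1$, and the second is an affine condition on $Y_2$. The same holds for player 2 with the roles reversed. Each remaining condition in the definitions of $Z$ and $F_a^\pm$ is a combination of affine conditions on single signals. So these sets are determined by the signs of finitely many tests, whose number does not depend on $p$.

These tests cut $Y_1$ and $Y_2$ into polyhedral complexes, and the number of cells has a bound that does not depend on $p$. The sets $Z$ and $F_a^\pm$ are closed, so they are unions of products of a closed cell of $Y_1$ and a closed cell of $Y_2$. Define the \emph{type} of $p$ to be the isomorphism class of the two face posets, together with the record of which products of cells lie in each of the sets $Z$ and $F_a^\pm$. There are finitely many types.

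If $p_0$ and $p$ have the same type, the poset isomorphisms induce simplicial isomorphisms between the barycentric subdivisions of the corresponding complexes. These are homeomorphisms $h_1$ and $h_2$ that map cells onto cells. They are affine on each simplex, so they also match all further barycentric subdivisions. The product $h_1\times h_2$ maps $Z_{p_0}$ onto $Z_p$ and each $F_a^\pm$ onto its counterpart.

For each type that contains a parameter with a steering cover, fix one such parameter $p_0$ and a steering cover for it. Take the $k$th barycentric subdivisions of the two complexes. Replace each set of the cover by the union of those products of two simplices that meet it and lie in $Z_{p_0}$. Since $Z_{p_0}$ is a union of such products, the new set contains the old one. By (B), for large $k$ the result is a steering cover. Fix such a $k$ for each type.

By (A), $h_1\times h_2$ carries this cover to a steering cover for any $p$ of the same type. Each set of the image is a union of products of a simplex in $Y_1$ and a simplex in $Y_2$, and the number of products depends only on the type. Each simplex is defined by at most $2(d+1)$ weak affine inequalities in the signals of one player. So each $P_a^+$ equals $\{\psi_a\ge0\}$ for a formula whose length depends only on the type; for the empty set we use the constant test $-1$. Taking the largest of these lengths completes the proof. \qed

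\end{document}
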